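\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{\bf Exact perturbations with angular momentum of Robinson-Trautman and Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Robinson-Trautman spacetime with positive mass and smooth
data on the sphere, however far from equilibrium, can be deformed into exact
twisting algebraically special vacuum solutions that settle down to Kerr with
any prescribed small angular momentum. We also prove that every Kerr metric,
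with no restriction on $a/m$, is the final state of an infinite dimensional
family of radiating solutions of this class. The solutions have any prescribed
finite degree of differentiability.
\end{abstract}

\section{Introduction}

The Robinson-Trautman (RT) spacetimes \cite{Robinson62} give an exact
description of a distorted black hole that relaxes by emitting gravitational
waves. Every smooth datum on the sphere, however large, evolves for all later
retarded times and approaches the Schwarzschild metric \cite{Chrusciel91}. The
final black hole never rotates. The Kerr metric belongs to the wider class of
algebraically special spacetimes whose null congruence may twist, so one would
like to know whether this class has solutions that radiate like RT and end as
Kerr.

Moreschi and P\'erez \cite{Moreschi01} examined the question to first order in
the twist, and solved the equations at leading order for late times. They found
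a constant dipole, which carries the angular momentum, and higher multipoles,
which grow exponentially. This led them to turn to perturbations that are not
algebraically special. Their calculation leaves open whether the growing
multipoles can be avoided in an exact solution, where the radiation acts as a
source for them.

The asymptotic structure of the twisting metrics has since been worked out in
\cite{Natorf04,Kozameh07,Geiller25}. Natorf \cite{Natorf12} argued that a
solution defined for all late times must tend to Kerr, and left existence as a
problem. Perturbation theory within this class has been taken to second order
around Schwarzschild \cite{BenAchour24}, and to first order around Kerr in an
expansion in the spin \cite{BenAchour25}. The linear modes of Kerr, introduced
in \cite{Wald73,Chandra84}, are studied further in \cite{Cook22,Chen26}. We
know of no published existence proof for radiating, twisting, algebraically
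special vacuum metrics with a regular future null infinity extending to
infinite retarded time, even close to Schwarzschild.

We construct such metrics without assuming that they are close to
Schwarzschild. After recalling the RT solutions in section \ref{sec:RT}, we
write the twisting vacuum equations in section \ref{sec:algsp} as one equation
for a complex scalar, and linearize it about an arbitrary configuration. The
equation has no good initial value problem. Without twist, it couples a forward
and a backward parabolic equation. With twist, it contains higher time
derivatives and is degenerate, and its inverse does not recover all the
derivatives on which the coefficients depend.

Section \ref{sec:exact} deals with this difficulty. Its main ingredient is an
energy inequality which needs no assumption on the size, the sign or the zeros
of the twist. The conclusion, Theorem \ref{th:general}, is that under
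explicit conditions every linear perturbation that settles down is tangent to
a family of exact solutions.

In section \ref{sec:RTpert} we verify those conditions for all RT spacetimes.
We obtain exact solutions with any small final angular momentum, close to the
given RT spacetime during its whole evolution (Theorem \ref{th:RT}). In section
\ref{sec:Kerr} we verify them for all Kerr metrics, including the extremal and
over-extremal ones (Theorem \ref{th:Kerr}). Section \ref{sec:final} contains
some comments on the scope of these results.

We denote by $\bx$ a point of the unit sphere, with metric
$2\,d\zeta\,d\bar\zeta/P_0^2$, $P_0=1+\zeta\bar\zeta/2$, and area element $dS$.
On spin weight $s$ we set $\eth f=P_0^{1-s}\partial_\zeta(P_0^sf)$. On scalars,
$\eth^2\bar\eth^2$ is then a real operator with eigenvalues
$(\ell-1)\ell(\ell+1)(\ell+2)/4$.

\section{Robinson-Trautman spacetimes}\label{sec:RT}

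An RT vacuum metric is determined by a constant $m>0$ and a positive function
$V(\tau,\bx)$, the inverse conformal factor of the wave fronts, which satisfies
\begin{equation}\label{RT}
3m\,V_\tau=-V^4\,\eth^2\bar\eth^2V+V^3\,|\eth^2V|^2 .
\end{equation}
We use the following result of Chru\'sciel and Singleton
\cite{Chrusciel91,Chrusciel92}; see also \cite{Frittelli92}. For every smooth
positive $V(0,\bx)$ there is a smooth positive solution for all $\tau\ge0$.
After a conformal map of the sphere and constant rescalings, it satisfies
\begin{equation}\label{RTdecay}
V-1=O(e^{-2\tau/m}),
\end{equation}
and the same bound holds for all derivatives. We always adopt this
normalization, so that $m$ is the final mass. A Bondi time is given by
\begin{equation}\label{bondi}
u=\tau-\int_\tau^\infty (V-1)\,d\tau' .
\end{equation}

With $p=3mV^{-4}$ and $N=V^{-1}\bar\eth^2V$, the linearization of (\ref{RT}) is
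$\cR v=0$, where
\begin{equation}\label{R}
\cR v=(pv)_\tau+Av,\qquad
A=\eth^2\bar\eth^2-N\eth^2-\bar N\bar\eth^2+|N|^2 .
\end{equation}
Equation (\ref{RT}) is invariant under $V\to cV(c^4\tau,\bx)$ and under
conformal maps of the sphere. These symmetries give four solutions of
$\cR v=0$,
\begin{equation}\label{symm}
v_0=V+4\tau V_\tau,\qquad v_i=x_iV+\nabla x_i\cdot\nabla V\quad(i=1,2,3),
\end{equation}
which tend to the harmonics $1$ and $x_i$.

\section{Twisting algebraically special spacetimes}\label{sec:algsp}

\subsection{The exact solutions in terms of one scalar}

Let $L(u,\bx)$ have spin weight 1, let $\psi(u,\bx)$ be a complex scalar, and
let a dot denote $\partial_u$. Define
\[
X=\eth+L\partial_u,\qquad \bar X=\bar\eth+\bar L\partial_u,\qquad
\Sigma=\im X\bar L,\qquad \sigma=XL,\qquad N=\dot{\bar\sigma}.
\]
With $\vartheta=d\zeta/P_0$, consider the line element
\begin{equation}\label{metric}
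\begin{split}
ds^2&=2\,\mathbf{l}\,\mathbf{n}-2(r^2+\Sigma^2)\,\vartheta\bar\vartheta,
\qquad \mathbf{l}=du-2\re(L\vartheta),\\
\mathbf{n}&=dr+2\re\big\{[(r+i\Sigma)\dot L+iX\Sigma]\vartheta\big\}
+\Big(\frac12+\re X\dot{\bar L}-\re\frac{\psi}{r+i\Sigma}\Big)\mathbf{l}.
\end{split}
\end{equation}
It is a classical result \cite[ch.~29]{Stephani03} that (\ref{metric}) is an
algebraically special vacuum metric if
\begin{equation}\label{vacuum}
X\psi=-3\dot L\psi,\qquad \im\Psi=0,\qquad \dot\Psi=|N|^2,
\qquad\text{where}\quad \Psi=X^2\bar\sigma-\psi .
\end{equation}
The functions $L$, $m+iM$ and $P$ of that reference are our $-L/P_0$, $\psi$
and $P_0$. Equations (\ref{vacuum}) are also those of section 3.1 of
\cite{Moreschi01}, with $z=u$.

The metric is regular over the whole sphere for $r>0$, and $r^{-2}ds^2$ extends
to $1/r=0$. There $u$ is a Bondi time, $\sigma$ is the shear, $N$ is the news
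and $-\Psi$ is the mass aspect \cite{Natorf04,Kozameh07}. The twist is
proportional to $\Sigma$.

As in \cite{Stephani03,Kozameh07}, we derive $L$ from a complex time function
$\Phi(u,\bx)$ with $\dot\Phi\neq0$. We set
\begin{equation}\label{potential}
V=1/\dot\Phi,\qquad L=-V\eth\Phi,\qquad \psi=m\dot\Phi^3,\qquad T=V\partial_u .
\end{equation}
Then $X\Phi=0$ and $T\Phi=1$. Differentiating the first relation gives
$X\dot\Phi=-\dot L\dot\Phi$, so the first equation in (\ref{vacuum}) holds. The
commutator $[X,T]$ is a multiple of $\partial_u$ that annihilates $\Phi$, and
therefore
\begin{equation}\label{commute}
[X,T]=0 .
\end{equation}
The last equation in (\ref{vacuum}) is of fifth order in $\Phi$:
\begin{equation}\label{F}
\cF(\Phi)\equiv\dot\Psi-|N|^2=0 .
\end{equation}

If $\Phi=\tau$ is real, then in the coordinates $(\tau,\bx)$ one has
$T=\partial_\tau$, $X=\eth$ and $\bar N=V^{-1}\eth^2V$. Equation (\ref{F})
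becomes (\ref{RT}), and (\ref{metric}) is the RT metric. The function
$\Phi=u+i\ba\cdot\bx$, with $\ba\in\mathbb{R}^3$, has $\sigma=0$ and
$\Sigma=-\ba\cdot\bx$. It gives the Kerr metric with mass $m$, rotation
parameter $|\ba|$ and axis along $\ba$.

\subsection{The gauge freedom and the final state}

The description (\ref{potential}) still admits the BMS transformations and the
addition of a constant to $\Phi$. We restrict this freedom by working in the
final rest frame, with vanishing final shear.

Fix $\beta>0$. On $\cI=\mathbb{R}\times S^2$, or on the part $\cU$ of $\cI$ to
the future of a smooth cut, let $\|f\|_s$ be the Sobolev norm of order $s$ of
$e^{\beta u}f$. We call the corresponding space $H^s$, and write
$\|f\|=\|f\|_0$ and $H^\infty=\bigcap H^s$. We denote by $|f|_s$ the
unweighted supremum of the derivatives of order at most $s$. On $\cU$ one has
$|e^{\beta u}f|_s\le C\|f\|_{s+2}$.

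We look for solutions with
\begin{equation}\label{final}
\Phi-u-i\ba\cdot\bx\in H^{k+5}(\cU).
\end{equation}
The metric is then of class $C^k$. The functions appearing in it approach those
of Kerr, with $k$ derivatives, at the rate $e^{-\beta u}$. Moreover $\Psi\to-m$,
and (\ref{F}) implies that $\im\Psi$ does not depend on $u$, so $\im\Psi=0$.
Under the condition (\ref{final}), therefore, equation (\ref{F}) is the only
one left to solve.

\subsection{Linear perturbations}

Let $\delta$ be a variation about an arbitrary $\Phi$, which need not be a
solution, and put $\xi=-V\delta\Phi$. The operator
$\hat\delta=\delta+\xi\partial_u$ annihilates $\Phi$. By the argument that gave
(\ref{commute}), it commutes with $X$ and $T$. Since $\hat\delta u=\xi$, $V=Tu$
and $\sigma=X^2u$, we have $\hat\delta V=T\xi$ and $\hat\delta\sigma=X^2\xi$.
Hence
\[
\delta\sigma=D\xi,\qquad D\equiv X^2-\bar N,\qquad
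\hat\delta\bar\sigma=\overline{D\xi}+N\xi .
\]
With $p=3mV^{-4}$ it follows that
$\hat\delta\Psi=X^2(\overline{D\xi}+N\xi)+pT\xi$. Subtracting $\xi\dot\Psi$
gives
\begin{equation}\label{P}
\begin{split}
\delta\Psi&=\cP\xi+2\re(ND\xi),\\
\cP\xi&\equiv D\overline{D\xi}+pT\xi+2(XN)X\xi+(X^2N-\cF)\xi .
\end{split}
\end{equation}
Since $\delta|N|^2=2\re(N\partial_uD\xi)$, the linearization of (\ref{F}) is
\begin{equation}\label{L}
V\delta\cF=\cL\xi\equiv T\cP\xi+(TN)D\xi+(T\bar N)\overline{D\xi}.
\end{equation}
This operator, like all the others below, is regarded as linear over the real
numbers.

\section{Exact perturbations of algebraically special spacetimes}\label{sec:exact}

\subsection{The backgrounds}

We call a smooth function $\Phi_0$ on $\cI$ a \emph{background} if it has the
following properties. Here $\cU=\{\re\Phi_0\ge0\}$, and $\cL_0$ is the operator
(\ref{L}) of $\Phi_0$.
\begin{itemize}
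\item[(a)] $\Phi_0-u$ is bounded with all its derivatives, $\dot\Phi_0$ is real
with a positive lower bound, and $\beta\sup|\im\Phi_0|<\pi/4$.
\item[(b)] On $\cU$ one has $\cF(\Phi_0)=0$, and
$\Phi_0-u-i\ba_0\cdot\bx\in H^\infty$ for some $\ba_0$.
\item[(c)] $\cL_0$ has a linear right inverse $R_0$ on $H^\infty(\cU)$ with
$\|R_0f\|_s\le C_s\|f\|_{s+d_0}$, where $d_0$ does not depend on $s$.
\end{itemize}

Fix an integer $s_*\ge6$. We work on $\cI$ with any smooth $\Phi$ such that
$\Phi-u$ is bounded with all its derivatives and
$|\Phi-\Phi_0|_{10}\le\epsilon_0$, where $\epsilon_0$ is small. The constants
$c,C>0$ may depend on $\Phi_0$, $m$, $\beta$ and $s_*$. They depend on $\Phi$
only if written $C_\Phi$.

By a \emph{coefficient} we mean a smooth function of $\bx$, of $\Phi-u$ and its
conjugate, and of their derivatives up to order 10. For $4\le s\le s_*$ put
\[
[\Phi]_s=1+|\Phi-u|_{s+10},\qquad \Lambda=[\Phi]_s^{1/s}.
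\]
By interpolation, each coefficient $b$ satisfies
\begin{equation}\label{coef}
|b|_i\le C\Lambda^i,\qquad \|bf\|_i\le C(\|f\|_i+\Lambda^i\|f\|)
\qquad(0\le i\le s).
\end{equation}
Two coefficients will appear repeatedly:
\[
\gamma=V/\bar V,\qquad \varrho=e^{2\beta(\Phi-u)}\dot\Phi .
\]
Note that $T\bar f=\gamma\,\overline{Tf}$. For $\Phi=\Phi_0$ one has
$\gamma=1$. By (a), we can thus choose $\epsilon_0$ so that $V$, $V^4$ and
$\gamma$ have real parts with positive lower bounds, and
\begin{equation}\label{phase}
\re(\varrho\gamma^j)\ge c_0>0\qquad(0\le j\le s_*+1).
\end{equation}

For functions of opposite spin weights we use the bilinear pairing
\[
\langle f,g\rangle=\int fg\,e^{2\beta\Phi}\dot\Phi\,du\,dS
=\int fg\,\varrho\,e^{2\beta u}\,du\,dS .
\]
From $X\Phi=0$ and $\eth\dot\Phi+\partial_u(L\dot\Phi)=0$ one obtains
\begin{equation}\label{parts}
\langle Xf,g\rangle=-\langle f,Xg\rangle,\quad
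\langle Df,g\rangle=\langle f,Dg\rangle,\quad
\langle Tf,g\rangle=-\langle f,(T+2\beta)g\rangle .
\end{equation}

Because of the weight, $T^{-1}f=-\int_u^\infty\dot\Phi f\,du'$ is bounded, so
$\|f\|\le C\|Tf\|$. One integration by parts then gives
$\|Tf\|^2\le C\|f\|\,\|T^2f\|$. We shall also need
\begin{equation}\label{bochner}
\begin{split}
\|\bar X^2f\|&\le C(\|X^2f\|+\|Tf\|),\\
\|Xf\|^2+\|\bar Xf\|^2&\le C\|f\|\,(\|X^2f\|+\|Tf\|).
\end{split}
\end{equation}
To prove this, let $W_1=\|Xf\|+\|\bar Xf\|$, and let $W_2$ be the sum of the
norms of $X^2f$, $\bar XXf$, $X\bar Xf$ and $\bar X^2f$. The adjoint of $X$ is
$-\bar X$ plus a coefficient, so $W_1^2\le C\|f\|(W_1+W_2)$. Also, $[X,\bar X]$
is $2i\Sigma\partial_u$ plus a constant, and $[T,\bar X]$ is a coefficient
times $T$. For $g=Xf$ or $g=\bar Xf$, integration by parts therefore gives
\begin{align*}
\big|\,\|Xg\|^2-\|\bar Xg\|^2\big|
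&\le C\Big|\int\Sigma\dot g\bar g\,e^{2\beta u}\Big|+CW_1(W_1+W_2)\\
&\le C(\|Tf\|+W_1)(W_1+W_2).
\end{align*}
In the last step the $X$ or $\bar X$ in $\dot g$ was moved onto $\bar g$. This
compares $X^2f$ with $\bar XXf$, and $X\bar Xf$ with $\bar X^2f$. The two mixed
terms differ by at most $C(\|Tf\|+\|f\|)$. Hence
$W_2\le C(\|X^2f\|+\|Tf\|+\|f\|)$, and (\ref{bochner}) follows.

\subsection{The energy inequality}

For $\xi\in H^\infty(\cI)$ let
\[
\xi_i=T^i\xi,\qquad e_i=\|\xi_i\|+\|X^2\xi_i\| .
\]
Since $T$ commutes with $X$, the preceding inequalities imply
\begin{equation}\label{interp}
e_i\le Ce_{i+1},\qquad e_i^2\le Ce_{i-1}e_{i+1},\qquad
\|X\xi_i\|^2\le C\|\xi_i\|\,e_{i+1}.
\end{equation}

Fix $1\le j\le s$ and write $v=\xi_j$. Applying $T^{j-1}$ to (\ref{L}) gives
\begin{equation}\label{level}
T^{j-1}\cL\xi=D\big(\gamma^j\,\overline{Dv}+r_1\big)+Iv+r_2,
\qquad Iv\equiv pTv+2(XN)Xv+bv ,
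\end{equation}
where $b=jTp+X^2N-\cF$. The remainders $r_1$ and $r_2$ are sums of the terms
$\xi_i$, $X\xi_i$, $X^2\xi_i$ and their conjugates, with $i<j$. Each term is
multiplied by a function bounded by $C\Lambda^{j-1-i}$. From (\ref{interp}) we
have $e_i\le Ce_0^{1-i/j}e_j^{i/j}$, and so for every $\eta>0$
\begin{equation}\label{rem}
\|\xi_{j-1}\|+\|r_1\|+\|r_2\|
\le C\sum_{i<j}\Lambda^{j-1-i}(e_ie_{i+1})^{1/2}
\le\eta e_j+C_\eta\Lambda^je_0 .
\end{equation}

Pairing (\ref{level}) with $v$ controls $Dv$ but not $v$. It also produces the
term
\[
\langle Iv,v\rangle=\langle b'v,v\rangle,\qquad
b'=b-\tfrac12Tp-\beta p-X^2N ,
\]
which has no sign and need not be small. We correct the multiplier to remove
both defects. For $\mu\ge1$ let
\[
y=(T-\mu)^{-1}v=-\int_u^\infty e^{\mu(\Phi(u)-\Phi(u'))}\,\dot\Phi\,v\,du' .
\]
The kernel is bounded by $Ce^{-c\mu(u'-u)}$, so $(T-\mu)^{-1}$ has norm at most
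$C/\mu$. It commutes with $X$ and $T$. Together with (\ref{bochner}) this
gives, with constants independent of $\mu$,
\begin{equation}\label{y}
\begin{gathered}
\|y\|+\|X^2y\|\le C\mu^{-1}e_j,\qquad \|Ty\|\le C\|v\|,\qquad
\|y\|\le C\|\xi_{j-1}\|,\\
\|Xy\|+\|\bar Xy\|\le C\mu^{-1/2}e_j,\qquad
\|\bar X^2y\|\le C(\|v\|+\mu^{-1}e_j).
\end{gathered}
\end{equation}
Our multiplier is
\[
Mv=v+g_1y+\kappa g_2\bar y,\qquad g_1=\frac{b'}{p},\qquad
g_2=-\frac{1}{\varrho p\gamma},
\]
with a constant $0<\kappa\le1$. By (\ref{y}), $\|Mv\|+\|DMv\|\le Ce_j$.

Let $E$ stand for any quantity bounded by
$C(\mu^{-1/2}e_j^2+\mu e_j\|\xi_{j-1}\|)$. In the terms containing $Iv$ we move
the derivatives onto $y$ by (\ref{parts}), and use $Ty=v+\mu y$. With
(\ref{phase}) and (\ref{y}) we find
\begin{align*}
\langle Iv,g_1y\rangle&=-\langle b'v,v\rangle+E,\\
\langle Iv,g_2\bar y\rangle&=\|v\|^2+E,\\
\re\langle\gamma^j\overline{Dv},Dv\rangle&\ge c_0\|Dv\|^2,\\
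\langle\gamma^j\overline{Dv},D(g_1y)\rangle&=E,\\
|\langle\gamma^j\overline{Dv},D(g_2\bar y)\rangle|&\le C_1\|Dv\|\,\|v\|+|E| .
\end{align*}
The terms with $b'$ cancel. If $\kappa C_1^2\le c_0$, then
\[
c_0\|Dv\|^2+\kappa\|v\|^2-\kappa C_1\|Dv\|\,\|v\|
\ge\tfrac12\big(c_0\|Dv\|^2+\kappa\|v\|^2\big)\ge c\,e_j^2 .
\]
We fix such a $\kappa$. For all large $\mu$ it follows that
\begin{equation}\label{pre}
\re\langle T^{j-1}\cL\xi,Mv\rangle\ge c\,e_j^2
-Ce_j\big(\mu\|\xi_{j-1}\|+\|r_1\|\big)-|\langle r_2,Mv\rangle| ,
\end{equation}
and then, by (\ref{rem}),
\begin{equation}\label{energyj}
\re\langle T^{j-1}\cL\xi,Mv\rangle\ge c\,e_j^2-C_\mu\Lambda^{2j}e_0^2 .
\end{equation}

For $j=1$ we need a better error term. In this case $r_1$ is a coefficient
times $\bar\xi$, and $r_2$ is $(TN)X^2\xi$ plus coefficients times $X\xi$ and
$\xi$. We have $\|Mv-T\xi\|\le C\|\xi\|$, and integrating $T$ by parts gives
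$|\langle(TN)X^2\xi,T\xi\rangle|\le Ce_1\|\xi\|$. Using also
$\|X\xi\|^2\le C\|\xi\|e_1$, we obtain from (\ref{pre})
\begin{equation}\label{energy1}
\re\langle\cL\xi,Mv\rangle\ge c\,e_1^2-C_\mu\|\xi\|^2 .
\end{equation}

\subsection{Solution of the linear equation}

We first solve a modified equation on $\cI$,
\begin{equation}\label{modified}
(\cL+\lambda K+\epsilon J)\xi=f,\qquad
K\xi=-e^{-2\beta\Phi}\int_{-\infty}^ue^{2\beta u'}\bar\xi\,du',\qquad
J\xi=T^4\,\overline{T\xi},
\end{equation}
with $f\in H^\infty$. The term with $K$ will cancel the error in
(\ref{energy1}). The term with $J$ is an elliptic regularization in the manner
of Kohn and Nirenberg \cite{Kohn65}.

The operator $K$ satisfies the second bound in (\ref{coef}), and
\[
(T+2\beta)K\xi=-\varrho^{-1}\bar\xi,\qquad
\langle K\xi,Tg\rangle=\int\bar\xi\,g\,e^{2\beta u}\,du\,dS .
\]
For $j=1$ we have $y=Ty_0$, where $y_0=(T-\mu)^{-1}\xi$ and
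$\|y_0\|\le C\mu^{-1}\|\xi\|$. Writing $g_1y=T(g_1y_0)-(Tg_1)y_0$, and treating
$g_2\bar y=g_2\bar\gamma\,T\bar y_0$ in the same way, we get
\[
\re\langle K\xi,Mv\rangle\ge(1-C/\mu)\|\xi\|^2 .
\]
For $j=1$ it is also true that $\|M-1\|\le C/\mu$ as an operator on $H^2$.
Indeed, a derivative $\nabla$ satisfies
$(T-\mu)\nabla y=\nabla v-(\nabla V)\dot y$, which gives
$\mu\|y\|_1+\|\dot y\|_1\le C\|v\|_1$. Differentiating once more gives
$\mu\|y\|_2\le C\|v\|_2$. We now fix $\mu$ so large that (\ref{pre}) holds and
both quantities $C/\mu$ are at most $1/2$. Then we fix $\lambda=2C_\mu$, with
$C_\mu$ from (\ref{energy1}).

For any $j$ we have $T^{j-1}J\xi=T^2\big(T^{j+1}\bar\xi_1\big)$. The function
$T^{j+1}\bar\xi_1$ differs from $\gamma^{j+1}\overline{T^2v}$, and
$(T+2\beta)^2Mv$ differs from $T^2v$, by terms of norm at most $C_\Phi\|Tv\|$.
By (\ref{parts}), (\ref{phase}) and interpolation,
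\begin{equation}\label{Jterm}
\re\langle T^{j-1}J\xi,Mv\rangle\ge\tfrac12c_0\|T^2v\|^2-C_\Phi\|v\|^2 .
\end{equation}
Hence, for $\epsilon$ smaller than a number depending on $\Phi$, and for
$v=T\xi$,
\begin{equation}\label{coercive}
\re\langle(\cL+\lambda K+\epsilon J)\xi,Mv\rangle
\ge c\,\big(e_1^2+\epsilon\|T^2v\|^2\big).
\end{equation}

The symbols of $X^2$ and $T^2$ have no common zero on nonzero real covectors.
For $\epsilon>0$, the right hand side of (\ref{coercive}) therefore dominates a
multiple of $\|v\|_2^2$. The real bilinear form
\[
(v,v')\mapsto\re\langle(\cL+\lambda K+\epsilon J)T^{-1}v,Mv'\rangle
\]
is thus bounded and coercive on $H^2$. Since $M$ is invertible on $H^2$, the
Lax-Milgram theorem gives a solution of (\ref{modified}) with $v\in H^2$. The
principal part of the equation is $(\gamma X^2\bar X^2+\epsilon T^4)\bar v$,
which is uniformly elliptic because $\gamma$ and $V^4$ have positive real
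parts. As $T^{-1}$ and $K$ are bounded on every $H^s$, elliptic regularity
gives $\xi\in H^\infty$.

We next bound $\xi$ independently of $\epsilon$. Inequality (\ref{coercive})
gives $e_0+e_1\le C\|f\|$. The term $T^{s-1}K\xi$ obeys the same bound
(\ref{rem}) as $r_2$. So (\ref{energyj}) and (\ref{Jterm}), with $j=s$, give
\begin{equation}\label{time}
\|\partial_u^s\xi\|\le C(e_s+\Lambda^se_0)\le C(\|f\|_{s-1}+\Lambda^s\|f\|).
\end{equation}
For the angular derivatives, observe from (\ref{P}) and (\ref{L}) that
\[
(\cL+\epsilon J)\xi=T\big(\eth^2\bar\eth^2\bar\xi+A_1\dot\xi+A_2\xi\big)+A_3\xi ,
\]
where the $A_i$ are differential operators of order at most three, built from
coefficients. We apply $T^{-1}$, and use (\ref{coef}) and the ellipticity of
$\eth^2\bar\eth^2$ on the sphere. This yields
\[
\|\xi\|_s\le C\big(\|f\|_{s-1}+\Lambda^s\|f\|+\|\dot\xi\|_{s-1}+\|\xi\|_{s-1}\big).
\]
The last two norms are at most
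$\eta\|\xi\|_s+C_\eta(\|\partial_u^s\xi\|+\|\xi\|)$, so (\ref{time}) closes the
estimate.

Let $\epsilon\to0$. A weak limit in $H^{s_*}$ solves
$(\cL+\lambda K)\xi=f$. It is unique, by (\ref{coercive}) with $\epsilon=0$. We
have thus a linear operator $G:f\mapsto\xi$, which extends by density, with
\begin{equation}\label{G}
\|Gf\|\le C\|f\|,\qquad
\|Gf\|_s\le C\big(\|f\|_{s-1}+[\Phi]_s\|f\|\big)\quad(4\le s\le s_*).
\end{equation}

It remains to remove $K$, and this is where (c) enters. The operator
$Q=\lambda KG$ also satisfies (\ref{G}), so it gains one derivative. Put
$n=d_0+5$ and $G_n=G(1+Q+\dots+Q^{n-1})$. Then
\[
\cL G_n=1-Q^n,\qquad
\|Q^nf\|_{s+n}\le C\big(\|f\|_s+[\Phi]_{s+n}\|f\|\big)\quad(3\le s\le s_*-n).
\]
Functions on $\cU$ will be extended to $\cI$ by a fixed linear operator that is
bounded in all the norms $\|\cdot\|_s$ and $|\cdot|_s$ \cite{Seeley64}. This
applies in particular to $\Phi-\Phi_0$. For $f$ on $\cU$, extended in this way,
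define $R_1f=G_nf+R_0Q^nf$ on $\cU$. Then
\[
\cL R_1=1-W,\qquad W=(\cL_0-\cL)R_0Q^n .
\]
The gain of $Q^n$ compensates the $d_0$ derivatives lost by $R_0$ and the five
lost by $\cL_0-\cL$. If $|\Phi-\Phi_0|_{n+13}$ is small enough, the product
estimate gives
\[
\|Wf\|_3\le\tfrac12\|f\|_3,\qquad
\|Wf\|_s\le\tfrac12\|f\|_s+C[\Phi]_{s+n}\|f\|_3 .
\]
By induction,
$\|W^if\|_s\le2^{-i}\big(\|f\|_s+2iC[\Phi]_{s+n}\|f\|_3\big)$. Hence
$R=R_1\sum_{i\ge0}W^i$ is a right inverse of $\cL$ on $\cU$, and
\begin{equation}\label{tame}
\|Rf\|_s\le C\big(\|f\|_s+[\Phi]_{s+n}\|f\|_3\big)\qquad(3\le s\le s_*-n).
\end{equation}

\subsection{The vacuum equations}

Let $\phi_1$ solve $\cL_0(\phi_1/\dot\Phi_0)=0$ on $\cU$, with
$\phi_1-i\ba_1\cdot\bx\in H^\infty$ for some $\ba_1$. For small real $t$
consider
\[
F(\phi)=\cF(\Phi_0+t\phi_1+\phi),\qquad \phi\in H^\infty(\cU).
\]
The function $\Phi_0+t\phi_1$ differs by an element of $H^\infty$ from the Kerr
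solution $u+i(\ba_0+t\ba_1)\cdot\bx$. So $F(0)$ is a smooth function of $t$ with
values in every $H^s$. It vanishes at $t=0$ together with its first derivative,
and therefore $\|F(0)\|_s\le C_st^2$.

We solve $F(\phi)=0$ by Newton's method with smoothing, following Moser
\cite{Moser61}. Given $k\ge3$, set
\[
d=n+12,\qquad s_1=k+10d,\qquad s_*=s_1+n,\qquad \varepsilon=\|F(0)\|_{s_1}.
\]
By (\ref{L}), $\hat Rf=-V^{-1}R(Vf)$ is a right inverse of $F'(\phi)$. Suppose
that $t$, $\|\phi\|_{k+d}$ and $\|h\|_{k+d}$ are small. Then (\ref{tame}), the
Sobolev inequality and the usual estimates for nonlinear functions give, for
$3\le s\le s_1$,
\begin{gather*}
\|\hat Rf\|_s\le C\big(\|f\|_s+\|\phi\|_{s+d}\|f\|_3\big),\qquad
\|F(\phi)\|_{s_1}\le C\big(\varepsilon+\|\phi\|_{s_1+d}\big),\\
\|F'(\phi)h\|_k\le C\|h\|_{k+d},\qquad
\|F(\phi+h)-F(\phi)-F'(\phi)h\|_k\le C\|h\|_{k+d}^2 .
\end{gather*}
Let $S_\theta$ be the standard smoothing operators. For $s\le s'$ they satisfy
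$\|S_\theta h\|_{s'}\le C\theta^{s'-s}\|h\|_s$ and
$\|h-S_\theta h\|_s\le C\theta^{s-s'}\|h\|_{s'}$. Starting from
$\phi^{(0)}=0$, define
\[
\phi^{(i+1)}=\phi^{(i)}-S_{\theta_i}\hat R\,F(\phi^{(i)}),\qquad
\theta_{i+1}=\theta_i^{3/2},
\]
with $\hat R$ evaluated at $\phi^{(i)}$. Write
$\varepsilon_i=\|F(\phi^{(i)})\|_k$ and
$B_i=\varepsilon+\|\phi^{(i)}\|_{s_1+d}$. The estimates above imply
\begin{gather*}
\|\phi^{(i+1)}-\phi^{(i)}\|_{k+d}\le C\theta_i^d\varepsilon_i,\qquad
B_{i+1}\le C\theta_i^dB_i,\\
\varepsilon_{i+1}\le C\theta_i^{2d}\varepsilon_i^2+C\theta_i^{-9d}B_i .
\end{gather*}
We claim that
\[
\varepsilon_i\le\varepsilon\,(\theta_0/\theta_i)^{4d},\qquad
B_i\le\varepsilon\,\theta_i^{3d}.
\]
This holds for $i=0$. If it holds for $i$, then
$B_{i+1}\le C\varepsilon\theta_i^{4d}$ and
$\varepsilon_{i+1}\le C(\varepsilon\theta_0^{8d}+1)\,\varepsilon\,\theta_i^{-6d}$.
So it holds for $i+1$, provided that we first choose $\theta_0$ large and then
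$t$ small.

The increments have total norm at most $C\varepsilon$ in $H^{k+d}$, which keeps
the iterates in the required neighborhood. They converge to a solution of
$F(\phi)=0$. Summarizing, we have proved the following.

\begin{theorem}\label{th:general}
Let $\Phi_0$ be a background, and let $\phi_1$ solve the linearized equation on
$\cU$, with $\phi_1-i\ba_1\cdot\bx\in H^\infty$. For every $k$ there are
$t_0,C>0$ such that, for $|t|\le t_0$, the vacuum equations (\ref{vacuum}) have
a solution on $\cU$ of the form
\[
\Phi=\Phi_0+t\phi_1+\phi,\qquad \|\phi\|_{k+5}\le Ct^2 .
\]
The metric (\ref{metric}) is of class $C^k$ and tends to the Kerr metric with
parameters $m$ and $\ba_0+t\ba_1$. The constants are uniform when $\phi_1$
ranges over a bounded subset of a finite dimensional space.
\end{theorem}

\section{Exact perturbations of RT spacetimes}\label{sec:RTpert}

\subsection{The linear equations}

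Take any RT solution and any $0<\beta<2/m$. Extend $V$ smoothly to $\tau<0$ as
a positive function equal to 1 for $\tau\le-1$. Define $u$ by (\ref{bondi}),
and let $\Phi_0=\tau$. Conditions (a) and (b) follow from (\ref{RTdecay}). To
check (c) we use the coordinates $(\tau,\bx)$, which give equivalent norms.

Let $B=2(\eth N)\eth+\eth^2N$. With the operator $A$ of (\ref{R}), equation
(\ref{P}) reads on $\cU$
\[
\cP\xi=A\bar\xi+p\,\xi_\tau+B(\xi-\bar\xi).
\]
The adjoint of $A$ on the sphere is $A^*=A-B-\bar B$. The adjoint of $\cR$ is
$\cR^*q=-p\,q_\tau+A^*q$. Write $\xi=\chi+iq$ with $\chi$ and $q$ real. Then
$\im\cP\xi=-\cR^*q$. Using $A_\tau\chi=-2\re(N_\tau D\chi)$ in (\ref{L}), we
find
\begin{equation}\label{triangular}
\begin{split}
\im\cL_0\xi&=-\partial_\tau\cR^*q,\\
\re\cL_0\xi&=\cR\chi_\tau-2\,\partial_\tau\im(Bq)-2\im(N_\tau Dq).
\end{split}
\end{equation}
Thus the twist is governed at all times by the adjoint of the linearized RT
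equation. The system is triangular and $\partial_\tau$ is invertible on
$H^\infty$. It is therefore enough to find right inverses of $\cR$ and $\cR^*$
with a fixed loss of derivatives.

For real $v$ one has $\int vAv\,dS=\int|Dv|^2dS\ge0$. Hence
\[
\frac{d}{d\tau}\int pv^2dS\le\int\big(2v\,\cR v-p_\tau v^2\big)dS,\qquad
\frac{d}{d\tau}\int pq^2dS\ge\int\big(p_\tau q^2-2q\,\cR^*q\big)dS .
\]
Since $\sup_{S^2}|p_\tau|$ is integrable, the forward evolution for $\cR$ and
the backward evolution for $\cR^*$ are bounded on $L^2(S^2)$, uniformly in both
times. Both equations are uniformly parabolic. By interior regularity, the
Sobolev norm of order $s$ of a solution on a unit time interval is bounded by
that of the source plus the $L^2$ norm of the solution, both taken on a larger
interval. We extend the source $g$ so that it vanishes for $\tau\le-1$.

We solve $\cR^*q=g$ by Duhamel's formula, integrating from $\tau=\infty$. This
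gives
\[
\|q(\tau)\|_{L^2(S^2)}\le C\int_\tau^\infty\|g(\tau')\|_{L^2(S^2)}\,d\tau' .
\]
So $\|q\|\le C\|g\|$, and then $\|q\|_s\le C\|g\|_s$ on $\cU$.

We solve $\cR v=g$ forward, with $v=0$ for $\tau\le-1$. The Sobolev norms of
order $s+2$ of $v$ on unit intervals are bounded by $C\|g\|_{s+2}$. The
operator $\cR$ differs from $\cR_\infty=3m\partial_\tau+\eth^2\bar\eth^2$ by an
operator of second order with coefficients $O(e^{-2\tau/m})$. Therefore
$\|\cR_\infty v\|_s\le C\|g\|_{s+2}$.

Now expand in spherical harmonics. The modes of $\cR_\infty$ with $\ell\ge2$
are damped at a rate at least $2/m>\beta$, and those with $\ell\le1$ are
constant. It follows that there is a harmonic $v_\infty$ with $\ell\le1$ such
that
\[
|v_\infty|_0+\|v-v_\infty\|_s\le C\|g\|_{s+2}\qquad\text{on }\cU .
\]
Subtracting from $v$ the combination of the solutions (\ref{symm}) that tends
to $v_\infty$, we obtain a right inverse of $\cR$ on $H^\infty(\cU)$. This
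proves (c).

\subsection{Solutions with angular momentum}

For $\ba\in\mathbb{R}^3$ let $\xi_\infty=-i\ba\cdot\bx$. It solves the
linearized equation about Schwarzschild, so $\cL_0\xi_\infty\in H^\infty$ by
(\ref{RTdecay}). Then $\xi=\xi_\infty-R_0\cL_0\xi_\infty$ satisfies
$\cL_0\xi=0$. The function $\phi_1=-\xi/V$ is linear in $\ba$, and
$\phi_1-i\ba\cdot\bx\in H^\infty$. We apply Theorem \ref{th:general} to unit
vectors $\ba$, and obtain the following result.

\begin{theorem}\label{th:RT}
Consider any RT vacuum spacetime with $m>0$ and smooth positive $V(0,\bx)$,
normalized as in (\ref{RTdecay}). Fix $k$ and $0<\beta<2/m$. There are
$a_*,C>0$ such that, for every $|\ba|\le a_*$, there is an exact algebraically
special vacuum metric (\ref{metric}) of class $C^k$, defined for $r>0$ over the
whole region $\tau\ge0$, with
\[
\|\Phi-\Phi_0-i\ba\cdot\bx\|_{k+5}\le C|\ba| .
\]
It tends, at the rate $e^{-\beta u}$, to the Kerr metric with parameters $m$
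and $\ba$. It is twisting if $\ba\neq0$, and it radiates if the RT spacetime
does.
\end{theorem}

The last assertions hold because $\Sigma\to-\ba\cdot\bx$, and because the news
differs from that of the RT spacetime by $O(|\ba|)$.

Equation (\ref{triangular}) also extends the late time analysis of
\cite{Moreschi01} to the whole evolution. By (\ref{P}), the linearization of
$\im\Psi=0$ is $\cR^*q=0$. Suppose that $q=O(e^{\beta'\tau})$ with
$\beta'<2/m$. Then $3mq_\tau-\eth^2\bar\eth^2q$ decays exponentially. The free
modes with $\ell\ge2$ grow at least as $e^{2\tau/m}$, so $q$ tends to a
harmonic with $\ell\le1$. This limit determines $q$, since the backward
evolution is uniformly bounded.

The solution with limit 1 is $q=V$, which only adds a constant to $\Phi$.
Apart from it, the solutions with this growth bound are exactly the three
constructed above. Finally, $\int pqv\,dS$ is constant whenever $\cR v=0$ and
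$\cR^*q=0$. With the solutions (\ref{symm}) this gives the final angular
momentum, to first order, on every RT cut:
\begin{equation}\label{charge}
m\,a_i=-\frac{3m}{4\pi}\int V^{-4}\,q\,\big(x_iV+\nabla x_i\cdot\nabla V\big)\,dS .
\end{equation}

\section{Exact perturbations of Kerr spacetimes}\label{sec:Kerr}

\subsection{The linear equations}

Let $\Phi_0=u+i\alpha$, where $\alpha=\ba\cdot\bx$ and $\ba$ is arbitrary.
Conditions (a) and (b) hold if $\beta|\ba|<\pi/4$. Here $N=0$ and
\[
\cL_0=\partial_u\cP,\qquad \cP\xi=3m\dot\xi+X^2\bar X^2\bar\xi .
\]
We regard $\cP\xi=f$ and its conjugate as a system for the pair
$(\xi,\bar\xi)$. Replacing $\partial_u$ by $z\in\mathbb{C}$ gives a holomorphic
family $\cP(z)$ of elliptic systems of index zero on the sphere. In this
family, $X$ becomes $e^{iz\alpha}\eth\,e^{-iz\alpha}$ and $\bar X$ becomes
$e^{-iz\alpha}\bar\eth\,e^{iz\alpha}$.

Write $z=-\nu+i\omega$ and $Y=e^{-\omega\alpha}\eth\,e^{\omega\alpha}$. After
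multiplying the two components by $e^{\pm i\nu\alpha}$, the system is
\begin{equation}\label{system}
3mz\,w_1+Y^2e^{2i\nu\alpha}Y^{*2}w_2=f_1,\qquad
3mz\,w_2+Y^{*2}e^{-2i\nu\alpha}Y^2w_1=f_2 .
\end{equation}
Using norms in $L^2(S^2)$, let
\[
w^2=\|w_1\|^2+\|w_2\|^2,\qquad h^2=\|Y^2w_1\|^2+\|Y^{*2}w_2\|^2 .
\]
Take the scalar product of the first equation with $w_2$ and of the second with
$w_1$, and add the real parts. The terms with $\omega$ cancel. For small
$|\nu|$ we get
\begin{equation}\label{K1}
h^2\le C\big(|\nu|\,w^2+w\|f\|\big).
\end{equation}
If $\nu=0$ and $f=0$, then $h=0$, and (\ref{system}) gives $zw=0$. So $\cP(z)$
is invertible on the imaginary axis, except at $z=0$, where its kernel consists
of the harmonics with $\ell\le1$. This corresponds to the known absence of
nonzero real algebraically special frequencies \cite{Casals21}.

We need this invertibility uniformly in a strip. For $|\omega|\ge1$, the proof
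of (\ref{bochner}) on the sphere, with $T$ replaced by $i\omega$, shows that
\[
\|Y^{*2}w_1\|+\|Y^2w_2\|\le C(h+|z|w).
\]
Take now the scalar product of the first equation in (\ref{system}) with $w_1$,
and of the second with $w_2$. This gives
$|z|w^2\le Ch(h+|z|w)+Cw\|f\|$, and hence $w^2\le C(h^2+w\|f\|)$. Combined with
(\ref{K1}), it gives $w\le C\|f\|$ for small $|\nu|$ and all $|\omega|\ge1$.

By the analytic Fredholm theorem $\cP(z)^{-1}$ is meromorphic. We can therefore
choose $\beta>0$, with $\beta|\ba|<\pi/4$, so that $z=0$ is its only pole in
the strip $|\re z|\le\beta$. Outside any neighborhood of that pole,
$\cP(z)^{-1}$ is uniformly bounded in the strip.

Plancherel's theorem on the line $\re z=-\beta$ shows that $\cP$ has an inverse
on $\cI$ which is bounded in the norm $\|\cdot\|$. This inverse commutes with
$\partial_u$, and the angular derivatives follow from the ellipticity of
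$\eth^2\bar\eth^2$. It is thus bounded on every $H^s$. Extending the source,
applying $\cP^{-1}\partial_u^{-1}$ and restricting to $\cU=\{u\ge0\}$, we
obtain (c).

\subsection{Radiating solutions}

Let $\mathcal{K}$ be the space of solutions of $\cL_0\xi=0$ in $H^\infty(\cU)$.
It contains all the damped mode solutions. We show that it is infinite
dimensional for every $\ba$.

Let $\varphi$ be the azimuthal angle about the axis. For an integer $j\ge2$,
restrict to functions of the form $\xi_+e^{ij\varphi}+\xi_-e^{-ij\varphi}$,
with $\xi_\pm$ independent of $\varphi$. This sector is preserved by $\cP$ and
has no harmonics with $\ell\le1$. On it, $\cP(z)^{-1}$ is holomorphic and
bounded in the whole strip. For a smooth source $f$ of compact support,
$\cP\xi=f$ therefore has a unique square integrable solution. This solution and
its derivatives are square integrable with the weight $e^{\beta|u|}$.

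Suppose that $\mathcal{K}$ has no nonzero element in this sector. By time
translation invariance, $\xi$ then vanishes to the future of the support of
$f$. Let $O$ be a rotation by $\pi$ that reverses the axis, and put
$\xi^\sharp(u,\bx)=\xi(-u,O\bx)$. The sector is preserved by this map, and
\[
\cP(i\xi^\sharp)=-i(\cP\xi)^\sharp .
\]
Hence $\xi$ also vanishes to the past of the support of $f$.

Let $f$ tend to $\delta(u)f_0(\bx)$, with $f_0\ne0$ in the sector. The limiting
solution is supported at $u=0$ and has a bounded Fourier transform. It is
therefore of the form $\delta(u)\xi_0(\bx)$. If $\ba\ne0$, the coefficient of
$\delta^{(4)}$ in the equation is $|L|^4\bar\xi_0$. If $\ba=0$, the coefficient
of $\delta'$ is $3m\xi_0$. In both cases $\xi_0=0$, which contradicts
$f_0\ne0$. So every sector with $j\ge2$ contributes to $\mathcal{K}$.

The linearized news of $\xi\in\mathcal{K}$ is $\partial_u\overline{X^2\xi}$. If
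it vanishes, decay gives $X^2\xi=0$. Then $\cP\xi=0$ gives $\dot\xi=0$, and so
$\xi=0$. Thus distinct elements of $\mathcal{K}$ have distinct news, and no
nonzero element is pure gauge. Theorem \ref{th:general} now gives our last
result.

\begin{theorem}\label{th:Kerr}
For every $m>0$ and every $\ba\in\mathbb{R}^3$ there is $\beta>0$ for which the
space $\mathcal{K}$ is infinite dimensional and has the following property.
Given $k$, a nonzero $\xi\in\mathcal{K}$ and any small enough $t\neq0$, there
is an exact algebraically special vacuum metric (\ref{metric}) of class $C^k$,
defined for $r>0$ and $u\ge0$, with
\[
\|\Phi-u-i\ba\cdot\bx+t\xi\|_{k+5}\le Ct^2 .
\]
Its news, $t\,\partial_u\overline{X^2\xi}+O(t^2)$, does not vanish identically.
It tends, at the rate $e^{-\beta u}$, to the Kerr metric with parameters $m$
and $\ba$, and it is twisting if $\ba\ne0$.
\end{theorem}

\section{Final comments}\label{sec:final}

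The growing multipoles found in \cite{Moreschi01} do not prevent the existence
of rotating analogues of the RT spacetimes. They reflect the fact that the
twist is fixed by the final state, and cannot be given freely at the initial
time. When it is fixed in this way, the perturbations extend to exact solutions
near every RT spacetime and near every Kerr metric. The constancy of the
angular momentum, obtained in \cite{Moreschi01} for the far future, becomes the
first order conservation law (\ref{charge}), valid at all times.

There is no conflict with the rigidity theorem of Mason
\cite{Mason98,Chrusciel09}, which concerns asymptotically simple spacetimes.
Our metrics are constructed to the future of a cut of null infinity. Like the
Kerr metric, they are singular where $r=\Sigma=0$.

The results have some limits. The allowed size of the perturbation depends on
$k$, through condition (\ref{phase}), and we have not proved that the solutions
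are $C^\infty$. Theorem \ref{th:RT} allows arbitrary radiation with small spin,
and Theorem \ref{th:Kerr} allows arbitrary spin with small radiation; the case
in which both are large remains open. We have not studied uniqueness, or the
extension of the metrics through the horizon.

\end{document}
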